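# A short proof of the Su–Zhou classification for nongraded Witt algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Zhou classified the modules of the intermediate series over Xu's nongraded Lie algebras of Witt type. We give a short, self-contained proof. The action is encoded in a formal power series, and the commutation relations become one functional equation, which we solve by differentiation. No classification for Virasoro or graded Witt algebras is used. The argument also covers non-simple indecomposable modules, where it shows that the published statement needs a correction.

## 1. The theorem

Let $\mathbb F$ be a field of characteristic $0$. Fix $\ell_1,\ell_2,\ell_3\ge0$ with $n:=\ell_1+\ell_2\ge1$ and $\ell_2+\ell_3\ge1$, and put $\ell=n+\ell_3$. Let $\Gamma\subset\mathbb F^\ell$ be an additive subgroup that spans $0^{\ell_1}\times\mathbb F^{\ell_2+\ell_3}$.

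Put $P=\mathbb F[t_1,\dots,t_n]$, and take symbols $e^\lambda$ $(\lambda\in\mathbb F^\ell)$ with $e^\lambda e^\mu=e^{\lambda+\mu}$ and $e^0=1$. Define commuting derivations $\partial_1,\dots,\partial_\ell$ by $\partial_pe^\lambda=\lambda_pe^\lambda$ and $\partial_pt_i=\delta_{pi}$, and let $D$ be their span. Xu's Lie algebra [X] is
$$W=W(\ell_1,\ell_2,\ell_3,\Gamma)=AD,\qquad A=\bigoplus_{\mu\in\Gamma}e^\mu P .$$

For a $W$-module $V$, let $V_\lambda^{(0)}\subset V_\lambda$ be the joint eigenspace and the joint generalized eigenspace of $D$ for $\lambda\in\mathbb F^\ell$. Call $V$ *multiplicity-free* if $V=\bigoplus V_\lambda$ and $\dim V^{(0)}_\lambda\le1$ for all $\lambda$. A *module of the intermediate series* is an indecomposable multiplicity-free module. (In [SZ], $\mathbb F$ is algebraically closed and the first $\ell_1$ coordinates of each weight vanish. We need neither restriction.)

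The basic examples are the modules $A_{\alpha,b}=e^\alpha A$, for $\alpha\in\mathbb F^\ell$ and $b\in\mathbb F$, with
$$(f\partial_p)\cdot u=f\,\partial_pu+b\,(\partial_pf)\,u. \tag{1}$$
In the basis of monomials this is [SZ, (2.12)]. Put $A'=A_{0,0}/\mathbb F1$.

When $n=1$ there is one more example. Define operators $\theta,\iota_p$ on $A$ as follows: on $e^\mu P$ with $\mu\neq0$ let $\theta=1$ and $\iota_p=\partial_p$, and on $P$ let $\theta=\partial_1$ and $\iota_p=\delta_{p1}$. Let $E$ be the space $A$ with
$$(f\partial_p)\cdot u=\iota_p(f\,\theta u).$$
We check in §5 that $E$ is a module.

Call $V$ *split* if $\partial_{n+1},\dots,\partial_\ell$ are diagonalizable on $V$. Every subquotient of $A_{\alpha,b}$ is split. The condition is empty if $\ell_3=0$. It also holds for every simple multiplicity-free module, because the joint eigenvectors of these operators span a nonzero submodule.

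**Theorem.**

1. *Up to isomorphism, the split modules of the intermediate series are the trivial module $\mathbb F$, the modules $A_{\alpha,b}$, and, when $n=1$, the modules $A'$ and $E$. A module of the intermediate series is a subquotient of some $A_{\alpha,b}$ if and only if it is split and is not $E$ with $\ell\ge2$. In particular, this always holds if the module is simple or if $\ell_3=0$.*
2. *$A_{\alpha,b}$ is simple if and only if $\alpha\notin\Gamma$ or $b\ne0$.*
3. *$A_{0,0}$ has two composition factors, $\mathbb F$ and $A'$. We have $\dim (A')^{(0)}_0=n$, so $A'$ is not of the intermediate series if $n\ge2$.*
4. *Apart from $A_{\alpha,b}=A_{\beta,b}$ for $\alpha-\beta\in\Gamma$, isomorphisms between the listed modules occur only for $\ell=1$. They are $A'\cong A_{0,1}$, $E\cong A_{0,0}$, and $A_{\alpha,0}\cong A_{\alpha,1}$ for $\alpha\notin\Gamma$.*

### Relation to the published statement

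This is [SZ, Theorem 2.3] with two necessary corrections.

- Part (1) is asserted there for all indecomposable modules, although its proof begins by assuming simplicity. For $\ell_3>0$ that assertion is false: non-split modules exist (§6), and for $n=1$ the module $E$ is a further counterexample. Part (1) above says exactly when the assertion holds.
- The isomorphism $A_{\alpha,0}\cong A_{\alpha,1}$ for $\ell=1$ and $\alpha\notin\Gamma$ is missing from the published part (4).

### Previous proofs and what is new

The proof in [SZ] starts from K. Zhao's classification for graded Witt algebras [Z] and from work of Su and Zhao on generalized Virasoro algebras [SuZh]. It refers the case $\ell=1$ to a separate manuscript. It then builds a basis inductively, solves recurrences for the structure constants, and examines five possible configurations when $\alpha\in\Gamma$. I know of no other proof for general $(\ell_1,\ell_2,\ell_3,\Gamma)$.

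For $W(0,n,0,\mathbb Z^n)$ over $\mathbb C$, Liu, Zheng and Zhao [LZZ] recently proved that simple modules with bounded multiplicities are quotients of tensor modules. They use a decomposition of $A\#U(W)$ and the $A$-cover of Billig and Futorny [BF]. Their theorem allows higher multiplicities, but does not cover the other parameters or non-simple modules.

What is new here is the proof, together with the corrections above. The proof uses only elementary facts about polynomials and power series. It treats all ranks and all cosets $\alpha+\Gamma$ at once, and the exceptional modules and the simplicity criterion follow in a few lines.

Several ideas have precedents, although no result is imported from them. The generating series resemble the $\lambda$-brackets of conformal algebras [K]. Lemma 2 is related to realizations of vector fields by (pseudo)differential operators [OR, PT]. Lemma 3 is a formal analogue of a special case of Grozman's theorem [G, IM], and its interpolation step is in the spirit of the differentiators of [BF].

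## 2. The symbol of a module

The weights of an indecomposable module lie in one coset of $\Gamma$. In §§2–4, let $V\neq0$ be any split multiplicity-free module with weights in a coset $\alpha+\Gamma$. Call $\lambda\in\alpha+\Gamma$ *full* if $V_\lambda\cong e^\lambda P$ as a $D$-module.

**Lemma 1.** *If $\lambda$ is not full, then every $\partial_q$ is nilpotent on $V_\lambda$.*

*Proof.* Assume $V_\lambda\ne0$, and choose a linear form $\chi$ on $V_\lambda$ that is nonzero on $V_\lambda^{(0)}$. The map
$$V_\lambda\to e^\lambda P,\qquad v\mapsto e^\lambda\,\chi\Big(\exp\Big(\sum_{i\le n}t_i(\partial_i-\lambda_i)\Big)v\Big)$$
is $D$-linear because $V$ is split. It is injective because every nonzero $D$-submodule of $V_\lambda$ contains $V^{(0)}_\lambda$. So its image is a proper submodule.

Let $\mathbb F[[\xi]]=\mathbb F[[\xi_1,\dots,\xi_n]]$ act by $\xi_i=\partial_i-\lambda_i$. Every linear form on $e^\lambda P$ is $f\mapsto (hf)|_{t=0}$ for some $h\in\mathbb F[[\xi]]$. Hence a proper $D$-submodule is killed by some $h\ne0$.

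If $h$ kills $V_\lambda$, so does $[h,t_i\partial_q]=(\partial h/\partial\xi_i)\,\partial_q$. Therefore the nonzero ideal
$$\{h:\ \partial_q^k\,hV_\lambda=0\text{ for some }k\}$$
is closed under all $\partial/\partial\xi_i$. So it contains $1$. ∎

Suppose no weight is full. Then $V=V_0$, so $e^\mu D$ acts as zero for $\mu\ne0$, and so does $[e^{-\mu}\partial_q,e^\mu\partial_p]=\mu_q\partial_p+\mu_p\partial_q$. Choosing $\mu_q\neq0$ shows that $D$ acts as zero. Hence $W=[\partial_1,W]$ acts as zero, and $V\cong\mathbb F$.

From now on assume that some weight is full, and identify $V_\lambda=e^\lambda P$ for each full $\lambda$. A *point near $\lambda$* is a vector $x=\lambda+(\xi_1,\dots,\xi_n,0,\dots,0)$ with formal variables $\xi_i$. The series $e^x=e^\lambda\exp(\sum\xi_it_i)$ is a generating series for the monomials of $e^\lambda P$.

Let $x=\lambda+\xi$ and $y=\lambda'+\eta$, with $\lambda$ full. The series $u=(e^{y-x}\partial_p)\cdot e^x$ satisfies $\partial_qu=y_qu$ for all $q$. If $\lambda'$ is full, this forces
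$$(e^{y-x}\partial_p)\cdot e^x=S_p(x,y)\,e^y,\qquad S_p(x,y)\in\mathbb F[[\xi,\eta]].$$
If $\lambda'$ is not full, then $y_1^ku=\partial_1^ku=0$ for some $k$, so $u=0$. Put $S_p(x,y)=0$ whenever one of the two weights is not full.

We call $S=(S_1,\dots,S_\ell)$ the *symbol* of $V$. It consists of one vector of power series for each pair of weights. If all weights are full, it determines the action. The symbol of $A_{\alpha,b}$ is
$$L^b(x,y)=(1-b)x+by .$$

Let $x,y$ be near full weights and $m$ near any weight, and put $m'=x+y-m$. Apply the relation
$$[e^{y-m}\partial_p,\,e^{m-x}\partial_q]=e^{y-x}\big((m-x)_p\partial_q-(y-m)_q\partial_p\big)$$
to $e^x$. This gives
$$S_q(x,m)S_p(m,y)-S_p(x,m')S_q(m',y)=(m-x)_pS_q(x,y)-(y-m)_qS_p(x,y). \tag{2}$$
Also $S(x,x)=x$.

A *gauge transformation* replaces $S(x,y)$ by $g(x)S(x,y)/g(y)$, where near each weight $g(x)$ is a unit of $\mathbb F[[\xi]][1/x_1]$. It preserves (2) and the condition $S(x,x)=x$. If every $g(x)$ is a unit of $\mathbb F[[\xi]]$, it merely changes the identifications $V_\lambda=e^\lambda P$, replacing $e^x$ by $g(x)e^x$.

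**Proposition.** *If one weight in $\alpha+\Gamma$ is full, then all are, and $S$ is gauge equivalent to $L^b$ for some $b\in\mathbb F$.*

We prove this in §4, using two special cases of (2).

## 3. Two scalar equations

**Lemma 2.** *Let $R\supset\mathbb Q$ be an integrally closed domain. If $\phi\in1+sR[[s]]$ satisfies*
$$(1+s)\,\phi(s)\,\phi\Big(\frac r{1+s}\Big)-(1+r)\,\phi(r)\,\phi\Big(\frac s{1+r}\Big)=(s-r)\,\phi(r+s), \tag{3}$$
*then $\phi=(1+s)^a(1+bs)$ with $a,b\in R$.*

*Proof.* Work first over an algebraic closure of the fraction field of $R$. Expansion shows that $1+bs$ is a solution. Multiplying $\phi$ by $(1+s)^a$ multiplies each term of (3) by $(1+r+s)^a$, so it preserves solutions. By solving a quadratic equation for $a$, we may therefore assume
$$\phi=1+bs+\phi_3s^3+\phi_4s^4+\cdots .$$
The coefficients of $s^ir^2$ $(i\ge3)$ and of $s^4r^3$ in (3) give
$$(i+1)(i-2)\phi_{i+1}=(i-1)(2b-i)\phi_i,\qquad (5-4b-2\phi_3)\phi_3+(10-6b)\phi_4=5\phi_6 .$$
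By the first relation, $b$ and $\phi_3$ determine $\phi$. In particular $2\phi_4=(2b-3)\phi_3$ and $30\phi_6=(2b-3)(2b-4)(2b-5)\phi_3$. The second relation then becomes
$$\phi_3\,\big(3\phi_3+b(b-1)(2b-1)\big)=0 .$$
Its two roots are realized by the solutions $1+bs$ and
$$(1+s)^{2b-1}\big(1+(1-b)s\big)=1+bs-\tfrac13b(b-1)(2b-1)s^3+\cdots.$$
So the original $\phi$ has the stated form over the algebraic closure.

The coefficients of $\log\phi$ show that $a+b^k\in R$ for all $k\ge1$. Thus $b-b^2$ and $b(b-b^2)$ lie in $R$. It follows that $b$ lies in the fraction field and is integral over $R$. Hence $b\in R$, and then $a\in R$. ∎

**Lemma 3.** *Let $K$ be a field of characteristic $0$, and let $b,b'\in K\setminus\{0\}$. Suppose that $0\neq H\in K[[z-z_0,w-w_0]][1/(zw)]$ satisfies, as a power series in $s$,*
$$(z+bs)H(z+s,w)-\big(w+(b'-1)s\big)H(z,w-s)=(z-w+2s)H(z,w). \tag{4}$$
*Then $b-b'\in\{0,1,2\}$. If $b=b'$, then $H\in K\cdot\big((1-b)z+bw\big)$.*

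*Proof.* First suppose $b\ne1$, but allow $b=0$. Put $u=\partial/\partial z$ and $v=-\partial/\partial w$, so that the shifts in (4) are $e^{su}$ and $e^{sv}$. For a polynomial $f(\tau)$, apply $f(d/ds)$ to (4) and set $s=0$. Moving $u$ and $v$ to the left of $z$ and $w$ gives
$$f(u)(zH)-f(v)(wH)-f(0)\big((z-w)H\big)=\big[(1-b)f'(u)+b'f'(v)+2f'(0)\big]H .$$
Since $u$ and $v$ commute, this remains true when $f$ has coefficients in $K[u,v]$. Put $d=1+b'-b$. The three choices $f=\tau$, $\ \tau(\tau-u)^2(\tau-v)^2$ and $\tau(\tau-u)(\tau-v)$ give
$$zH_z+wH_w=dH,\qquad u^2v^2H=0,\qquad QH=0,$$
where $Q=(1-b)u^2+(2-d)uv+b'v^2$.

The binary forms $Q$ and $u^2v^2$ are coprime, so the ideal they generate contains all monomials of large degree. Hence $H$ is a polynomial, homogeneous of degree $d\in\mathbb Z_{\ge0}$. We may now substitute $s=w-z$ in (4). Writing $H(z,z)=az^d$, we get
$$H=a\Big(bw^d+(1-b')z^d+\frac{zw^d-z^dw}{w-z}\Big),\qquad\text{so } a\ne0 .$$

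- If $d\ge4$, the term $z^2w^{d-2}$ contradicts $u^2v^2H=0$.
- If $d=3$, then $QH=2a\big(b(3b+1)z+(b+1)(3b+2)w\big)\ne0$, a contradiction.
- If $d=2$, then $QH=4ab^2$, so $b=0$ and $H=azw$.
- If $d=1$, then $b'=b$ and $H=a((1-b)z+bw)$.
- If $d=0$, then $b-b'=1$.

This proves the lemma for $b\ne1$. If $b=1$, then $zH$ satisfies (4) with $b$ replaced by $0$. Since $b'\neq0$, the list shows that either $b'=-1$, or $b'=1$ and $H=aw$. ∎

## 4. Proof of the Proposition

Put $\varepsilon=(1,0,\dots,0)$, $z=x_1$ and $w=y_1$. Let $R=\mathbb F[[\xi_2,\dots,\xi_n]]$, and let $K$ be the fraction field of $\mathbb F[[\xi_2,\dots,\xi_n,\eta_2,\dots,\eta_n]]$. For $n=1$ both are $\mathbb F$. We first determine $S_1$, and then the other components.

**Step 1. After a gauge transformation, near each full weight $\lambda$ we have**
$$S_1(x,x+s\varepsilon)=z+b_\lambda s,\qquad 0\ne b_\lambda\in R. \tag{5}$$

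Write $c(z,s)=S_1(x,x+s\varepsilon)=z+c_1(z)s+\cdots$. Equation (2) with $p=q=1$ gives
$$c(z,s)\,c(z+s,r)-c(z,r)\,c(z+r,s)=(s-r)\,c(z,r+s). \tag{6}$$
A gauge transformation replaces $c_1$ by $c_1-zg_z/g$. Put $\beta=c_1|_{\xi_1=0}\in R$. Then $(c_1-\beta)/z$ is a power series, and the gauge $g=\exp\int_0^{\xi_1}(c_1-\beta)z^{-1}d\xi_1$ makes $c_1=\beta$.

The coefficient of $r$ in (6) now reads $zc_z+sc_s=c$. Hence $c=z\,\phi(s/z)$ with $\phi\in1+sR[[s]]$.

If $\lambda_1=0$, then $c=z+\beta s$, because $c$ is a power series in $z$ and $s$. If $\lambda_1\ne0$, then (6) becomes (3) after rescaling $r$ and $s$ by $z$. Lemma 2 gives $c=(1+s/z)^a(z+bs)$, and the gauge $g=(1+\xi_1/\lambda_1)^a$ removes the first factor. Finally, if $c=z$, the gauge $g=1/z$ turns it into $z+s$.

**Step 2. All weights are full, and after a gauge transformation $S_1=L^b_1$ with $0\ne b\in\mathbb F$.**

Let $x,y$ be near full weights $\lambda,\lambda'$. Put $p=q=1$ and $m=x+s\varepsilon$ in (2). By (5), the result is equation (4) over $K$, with $H=S_1(x,y)$, $b=b_\lambda(\xi)$ and $b'=b_{\lambda'}(\eta)$. By Lemma 3,
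$$S_1(x,y)\ne0\ \Longrightarrow\ b_\lambda(\xi)-b_{\lambda'}(\eta)\in\{0,1,2\}. \tag{7}$$
This applies when $\lambda'=\lambda$, since $S_1(x,x)=z\ne0$. So each $b_\lambda$ is a constant.

Fix one of these constants $b$. Let $\Sigma$ be the set of full weights with $b_\lambda=b$, and write $L=L^b$. For $x,y$ near $\Sigma$, Lemma 3 gives
$$S_1(x,y)=a(x,y)L_1(x,y).$$
Here $a=(\partial_z+\partial_w)S_1$ does not involve the first coordinates, so it is a power series in the others. Put $a=0$ for all other pairs of weights.

Keep $x,y$ near $\Sigma$. If $m$ is not near $\Sigma$, then $S_1(x,m)S_1(m,y)=0$, either by (7) or because the weight of $m$ is not full. So for every $m$,
$$S_1(x,m)S_1(m,y)=a(x,m)\,a(m,y)\,G(m),\qquad G(m):=L_1(x,m)L_1(m,y).$$
From (2) for $S_1$, subtract $a(x,y)$ times (2) for $L_1$:
$$\big(a(x,m)a(m,y)-a(x,y)\big)\,G(m)=\big(a(x,m')a(m',y)-a(x,y)\big)\,G(m').$$
As polynomials in $z,w,m_1$, the factors $G(m)$ and $G(m')$ are linearly independent: at $m_1=z$ they equal $zL_1(x,y)$ and $wL_1(x,y)$. Their coefficients do not involve $z,w,m_1$. Therefore
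$$a(x,m)\,a(m,y)=a(x,y).$$
Setting $y=x$ gives $a(x,m)a(m,x)=1$ for every $m$. Hence $\Sigma=\alpha+\Gamma$, and $a$ is a unit for every pair of weights. The gauge $g(x)=a(\alpha,x)$ now makes $S_1=L_1$.

**Step 3. The other components.**

Let $q\ge2$, and write $S_q(x,x+s\varepsilon)=x_q+\rho(x)s+\cdots$. Put
$$\delta=\rho(x)-\rho(y),\qquad N=x_q\partial_z+y_q\partial_w .$$
In (2), set $m=x+s\varepsilon$ and take the coefficient of $s$. This gives $(N+\delta)S_p=\delta_{p1}S_q$. The cases $p=1$ and $p=q$ read
$$S_q=L_q+\delta L_1,\qquad 2\delta L_q+(\delta^2+N\delta)L_1=0. \tag{8}$$
Substituting the first equation into the definition of $\rho$ gives $\rho=-z\rho_z$. Thus $\rho(x)=\kappa(x)/z$, with $\kappa(x)$ independent of $z$. Write $\kappa=\kappa(x)$ and $\kappa'=\kappa(y)$. The second equation of (8) becomes
$$2\Big(\frac\kappa z-\frac{\kappa'}w\Big)L_q+\Big(\frac{\kappa(\kappa-x_q)}{z^2}-\frac{2\kappa\kappa'}{zw}+\frac{\kappa'(\kappa'+y_q)}{w^2}\Big)\big((1-b)z+bw\big)=0 .$$
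This is an identity of Laurent polynomials in $z,w$ over $K$.

Suppose $b\ne1$. The coefficients of $w/z^2$ and $z/w^2$ show that $\kappa(\kappa-x_q)=\kappa(\kappa+x_q)=0$ near every weight. So $\kappa=0$ for every $q$, and $S=L^b$.

Suppose $b=1$. The coefficient of $1/z$ gives $\kappa(x)\,(y_q-\kappa(y))=0$ for all $x,y$. So either $\kappa(x)=0$ near every weight, or $\kappa(x)=x_q$ near every weight. The same argument applies with $\partial_q$ replaced by any linear combination of $\partial_2,\dots,\partial_\ell$, and $\kappa$ depends linearly on that combination. A vector space is not a union of two proper subspaces, so one alternative holds for all $q$ at once. The first gives $S=L^1$. The second gives $S=(w/z)\,x$ by (8), which the gauge $g=z$ turns into $L^0$. ∎

## 5. Proof of the Theorem

**The list.** Let $V\not\cong\mathbb F$ be as in §2. By the Proposition, after changing the identifications $V_\lambda=e^\lambda P$, its symbol is
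$$S(x,y)=\frac{g(x)}{g(y)}\,L^b(x,y),\qquad g(\lambda+\xi)=\xi_1^{k_\lambda},\quad k_\lambda\in\mathbb Z .$$
If every $k_\lambda$ is $0$, then $V\cong A_{\alpha,b}$.

Otherwise take $x$ and $y$ near a weight $\lambda$ with $k_\lambda\neq0$. For every $p$, the expression
$$(\xi_1/\eta_1)^{k_\lambda}\big(\lambda_p+(1-b)\xi_p+b\eta_p\big)$$
must be a power series, where $\xi_p=\eta_p=0$ for $p>n$. This forces $\lambda=0$, $n=1$, and $(b,k_0)=(0,-1)$ or $(1,1)$.

The first case is the symbol of $A'$, with the generating series $(e^x-1)/\xi_1$ at weight $0$. In the second case $\theta e^x=g(x)e^x$ and $\iota_pe^y=(y_p/g(y))\,e^y$, so this is the symbol of $E$. Being a gauge transform of $L^1$, it satisfies (2). This also proves that $E$ is a module.

**Submodules.** Let $V$ be a nontrivial module on the list, and let $U\ne0$ be a submodule. Sections 2–4 apply to $U$, so either $U$ is trivial or all weights in $\alpha+\Gamma$ are full for $U$. In the latter case $U=V$, because a proper $D$-submodule of $e^\lambda P$ has a nonzero annihilator in $\mathbb F[[\xi]]$, whereas $e^\lambda P$ does not.

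So the only possible proper nonzero submodule is the line $V^{(0)}_0$. It is a submodule exactly when $\alpha\in\Gamma$ and $S(0,y)=0$ for all $y$. By the formulas for $S$, this happens exactly for $A_{0,0}$ and $E$.

Thus all listed modules are indecomposable, and all except $A_{0,0}$ and $E$ are simple. Also $A'$ is simple for every $n$, and $(A')_0^{(0)}$ has basis $t_1,\dots,t_n$. This proves (2), (3) and the first sentence of (1).

**Isomorphisms.** Isomorphic nontrivial modules on the list have the same coset of weights and gauge equivalent symbols. So their parameters $b,b'$ satisfy
$$g(x)L^b(x,y)=g(y)L^{b'}(x,y)$$
for some gauge $g$.

If $\ell\ge2$, take $x,y$ near a weight with $\lambda_\ell\ne0$. They are then linearly independent over the fraction field of $\mathbb F[[\xi,\eta]]$. Comparing their coefficients gives $g(x)=g(y)$ and $b=b'$.

If $\ell=1$, apply $\partial_z\partial_w\log$ to get
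$$\frac{b(1-b)}{(L^b)^2}=\frac{b'(1-b')}{(L^{b'})^2}.$$
So $b=b'$ or $\{b,b'\}=\{0,1\}$. Conversely, for $\ell=1$ the map $\partial_1:A_{\alpha,0}\to A_{\alpha,1}$ is a surjective homomorphism. Its kernel is $0$ if $\alpha\notin\Gamma$, and $\mathbb F1$ otherwise. Also $\iota_1:A_{0,0}\to E$ is bijective, and it is a homomorphism because $\theta\iota_1=\partial_1$.

In every remaining pair, one module is simple and the other is not. This proves (4).

Finally, the only nonzero subquotient of the modules $A_{\alpha,b}$ that is not simple is $A_{0,0}$. So $E$ is such a subquotient exactly when $\ell=1$. This completes the proof of (1). ∎

## 6. Non-split modules

The word "split" cannot be removed when $\ell_3>0$. Adjoin a variable $t_\ell$ with $\partial_pt_\ell=\delta_{p\ell}$, and let $W$ act by formula (1), with $b\ne0$, on
$$V=e^\alpha A\oplus t_\ell\,e^\alpha A .$$
The joint eigenvectors of $D$ are the multiples of the $e^\lambda$, so $V$ is multiplicity-free. Every nonzero submodule contains one of them, and hence contains the simple module $A_{\alpha,b}$. So $V$ is of the intermediate series. But $\partial_\ell$ is not diagonalizable on $V$, so $V$ is not a subquotient of any $A_{\beta,b'}$.

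Such modules are nevertheless built from the listed ones. Let $V$ be any module of the intermediate series. The nilpotent parts of $\partial_{n+1},\dots,\partial_\ell$ are commuting, locally nilpotent $W$-endomorphisms of $V$. Let $V^k$ be the common kernel of their monomials of degree $k$, so that $V=\bigcup V^k$.

The submodule $V^1$ is nonzero and split, and its weights lie in one coset. It is therefore on our list, since the classification used indecomposability only to obtain a single coset. The monomials of degree $k$ embed $V^{k+1}/V^k$ in a finite direct sum of copies of $V^1$. Hence every simple subquotient of $V$ is a subquotient of $V^1$, and so of some $A_{\alpha,b}$.

## References

[BF] Y. Billig, V. Futorny, *Classification of irreducible representations of Lie algebra of vector fields on a torus*, J. Reine Angew. Math. 720 (2016), 199–216.

[G] P. Grozman, *Invariant bilinear differential operators*, arXiv:math/0509562.

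[IM] K. Iohara, O. Mathieu, *A global version of Grozman's theorem*, arXiv:1204.0695.

[K] V. G. Kac, *Vertex Algebras for Beginners*, 2nd ed., University Lecture Series 10, Amer. Math. Soc., 1998.

[LZZ] G. Liu, X. Zheng, Y. Zhao, *Classification of simple cuspidal modules over nongraded Witt Lie algebras*, arXiv:2607.28114.

[OR] V. Ovsienko, C. Roger, *Deforming the Lie algebra of vector fields on $S^1$ inside the Lie algebra of pseudodifferential symbols on $S^1$*, arXiv:math/9812074.

[PT] F. J. Plaza Martín, C. Tejero Prieto, *Lie subalgebras of differential operators in one variable*, arXiv:1905.00463.

[SuZh] Y. Su, K. Zhao, *Generalized Virasoro and super-Virasoro algebras and modules of the intermediate series*, J. Algebra 252 (2002), 1–19.

[SZ] Y. Su, J. Zhou, *Some representations of nongraded Lie algebras of generalized Witt type*, J. Algebra 246 (2001), 721–738; arXiv:math/0304034.

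[X] X. Xu, *New generalized simple Lie algebras of Cartan type over a field with characteristic 0*, J. Algebra 224 (2000), 23–58.

[Z] K. Zhao, *Weight modules over generalized Witt algebras with 1-dimensional weight spaces*, Forum Math. 16 (2004), 725–748.
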